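\documentclass{article}

\usepackage{amsmath,amssymb,amscd}
\usepackage{theorem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{them}[prop]{Theorem}
\newtheorem{mainthem}{Theorem}
\renewcommand{\themainthem}{\Alph{mainthem}}
\theorembodyfont{\upshape}
\newtheorem{defn}[prop]{Definition}
\newtheorem{numex}[prop]{Example}

\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
            {\nolinebreak $\Box$ \end{trivlist}}

\newcommand{\shom}{\mathop{\rm Hom}\nolimits^{\scriptscriptstyle\Delta}}
\newcommand{\Tot}{\mathop{\rm Tot}\nolimits}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\spec}{\mathop{\rm Spec}\nolimits}
\newcommand{\im}{\mathop{\rm im}\nolimits}
\newcommand{\com}{^{\bullet}}
\newcommand{\argument}{{\,\cdot\,}}
\newcommand{\ol}{\overline}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\zz}{{\mathbb Z}}

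\title{{\bf \LARGE Descent for Differential Graded Schemes:}\\
{\bf \Large A necessary and sufficient condition}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Behrend proved that the fundamental groupoid of the space of morphisms
out of a perfect resolving algebra is an \'etale sheaf. We determine
exactly when such descent holds. For an arbitrary commutative
differential graded algebra in non-positive degrees and characteristic
zero, one truncation of its functor of points is an fpqc sheaf if and
only if all of them are, if and only if the cotangent complex is a
retract of a direct sum of perfect modules. A weaker condition, which is
equivalent for quasi-finite algebras, characterizes Zariski, \'etale and
fppf descent. We extend these criteria to derived stacks and identify the
largest possible class of covers. For quasi-finite algebras with bounded
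cohomology, descent is equivalent to perfectness. Thus an ordinary scheme
of finite type satisfies it if and only if it is a local complete
intersection. In positive characteristic descent fails even for finite
cell algebras.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

We determine the exact scope of the descent theorem on which
Behrend~\cite{dgsII} builds his 2-category of differential graded
schemes.

To state that theorem, call an augmented cosimplicial space $Y\to Y\com$
{\bf exact} if

(a) $\pi_\ell Y\to H^0(\pi_\ell Y\com)$ is bijective for all
$\ell\geq0$,

(b) $H^1(\pi_\ell Y\com)$ is trivial for all $\ell\geq1$,

(c) $H^i(\pi_\ell Y\com)=0$ for all $i\geq2$ and $\ell\geq2$.

\noindent For $\ell\geq1$ this is required at every base point of $Y$.
Exactness implies that $\Pi_nY\simeq\Tot\Pi_nY\com$ for every $n$, where
$\Pi_n$ denotes the $n$-truncation of a space. We say that a differential
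graded $C$-algebra $B$ {\bf descends along} an augmented cosimplicial
$C$-algebra $A\to A\com$ if
$$\shom_C(B,A)\longrightarrow\shom_C(B,A\com)$$
is exact. Behrend's theorem \cite[Theorem~2.1, Corollary~2.2]{dgsII}
asserts this under three hypotheses:

(i) $C$ and $A$ are quasi-finite resolving algebras and $B$ is perfect
over $C$,

(ii) $A\com$ is the \v Cech nerve of an \'etale cover,

(iii) the ground field has characteristic zero.

\noindent It follows that $\Pi_1\shom_C(B,\argument)$ is a sheaf, and
this is what makes a 2-categorical theory possible.

The untruncated functor $\shom_C(B,\argument)$ is now known to be a flat
sheaf for every $B$, by work of To\"en--Vezzosi and
Lurie~\cite{TV,SAG}. This does not extend Behrend's theorem, because the
truncation of a sheaf is in general only a presheaf. We replace (i) and
(ii) by conditions which cannot be weakened, and we show that (iii)
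cannot be dropped.

\subsubsection*{Overview of the results}

A differential graded module $L$ is {\em pure projective} if it is a
retract, in the derived category, of a direct sum of perfect modules. We
call $L$ {\em $\sigma$-projective} if, for every sequence
$M_0\to M_1\to\ldots$, every morphism $L\to\varinjlim M_j$ lifts to
$\bigoplus M_j$. We call $A\to A\com$ a {\em pure cover} if
\begin{equation}\label{amitsur}
0\longrightarrow h_\ast(M)\longrightarrow h_\ast(M\otimes_AA^0)
\longrightarrow h_\ast(M\otimes_AA^1)\longrightarrow\ldots
\end{equation}
is exact for every $A$-module $M$. All fpqc hypercovers are pure covers.
So is the \v Cech nerve of any morphism, flat or not, which has a
retraction as a morphism of modules.

\begin{mainthem}\label{A}
Let $C\to B$ be any morphism of commutative differential graded algebras,
in non-positive cohomological degrees, over a field of characteristic
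zero. Fix $n\geq0$. The following are equivalent:

(i) $\Pi_n\shom_C(B,\argument)$ is an fpqc sheaf,

(ii) $B$ descends along every pure cover,

(iii) the cotangent complex $L_{B/C}$ is pure projective.

\noindent The following are also equivalent:

(i$'$) $\Pi_n\shom_C(B,\argument)$ is a Zariski sheaf,

(ii$'$) $B$ descends along every fppf hypercover,

(iii$'$) $L_{B/C}$ is $\sigma$-projective.

\noindent If $C\to B$ is a quasi-finite resolving morphism, all six
conditions are equivalent.
\end{mainthem}

In general the two groups of conditions differ (Example~\ref{differ}).
Pure covers form the largest class, stable under base change, along which
even the affine line descends (Proposition~\ref{covers.opt}). If $C$ and
$B$ are quasi-finite, a failure of descent is detected by a cover of one
quasi-finite algebra by two principal open sets
(Corollary~\ref{onecover}). So condition~(iii) is also necessary within
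the setting of Behrend's theorem. We make no claim of necessity if the
test algebras $A$ are themselves required to be perfect.

The criteria are not confined to affine objects. Let $F$ be a derived
Artin stack whose values on ordinary rings are $m$-truncated, and let
$n\geq m$. Then $\Pi_nF$ is an \'etale sheaf if and only if the pullback
of the cotangent complex to every affine is $\sigma$-projective
(Theorem~\ref{criterion}).

There are quasi-finite algebras which satisfy descent without being
perfect. Our second result says that they all have unbounded cohomology.

\begin{mainthem}\label{B}
Let $C\to B$ be a quasi-finite resolving morphism of finite
Tor-amplitude. The conditions of Theorem~\ref{A} hold if and only if $B$
is perfect over $C$.

If $X$ is an ordinary algebraic space, locally of finite type over a
field of characteristic zero, and $n\geq0$, then the functor
$A\mapsto\Pi_nX(A)$ on differential graded algebras is an \'etale sheaf
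if and only if $X$ is a local complete intersection.
\end{mainthem}

Behrend argues by induction over the generators of $B$, using his
linearization of homotopy groups~\cite{dgsI}. We keep the idea of
linearization, but induct over the Postnikov tower of $A$. Then $B$
enters only through its cotangent complex. The passage to the limit
follows the pattern of the complete convergence lemma of Bousfield and
Kan \cite[IX.5.4]{BK}. For the converse we use Rees modules to turn the
obstruction to projectivity into a locally trivial homotopy class.

Purity and phantom maps in derived categories are well established; see
\cite{Chr}, and \cite{BMP} for the description by colimits of split maps.
Their relation to faithful flatness is used by Mathew~\cite{Mat}. That
faithfully flat base change does not detect zero morphisms is noted by
Breaz, Hrbek and Modoi~\cite{BHM}. The closest non-linear result known to
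us is Emprin's \cite[Theorem~1.19]{E1}: under suitable hypotheses, gauge
equivalence of Maurer--Cartan elements descends along faithfully flat
extensions. It is an analogue of the injectivity in~(a) for $\ell=0$.

The proof of Theorem~\ref{B} adapts the mapping theorem and the bound on
Gottlieb groups of F\'elix and Halperin~\cite{FH}. Its second assertion
also uses a theorem of Avramov and Halperin~\cite{AH}. For ordinary
rings, Briggs and Iyengar~\cite{BI} have shown that factorizations of
suitable maps out of the cotangent complex through perfect complexes
force the complete intersection property.

\subsubsection*{Outline of the paper}

Section~\ref{sec.pure} treats the linear problem. In
Section~\ref{sec.lin} we linearize homotopy groups along the Postnikov
tower. Section~\ref{sec.desc} contains the descent theorem and its
converse, and hence Theorem~\ref{A}. Theorem~\ref{B} is proved in
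Section~\ref{sec.bdd}. Section~\ref{sec.ex} gives examples, including the
counterexample in positive characteristic.

\subsubsection*{Notation}

We fix a field $k$ of characteristic zero. An {\em algebra} is a graded
commutative differential graded $k$-algebra with $h^i=0$ for $i>0$. We
write $h_i=h^{-i}$, and from now on {\em degree} refers to the lower
index. Thus every algebra has a model concentrated in degrees $\geq0$. As
in~\cite{dgsI}, a morphism $C\to B$ of such models is {\em resolving} if
$B$ is free over $C$ as a graded algebra. It is {\em quasi-finite} if it
has finitely many generators in each degree, and {\em perfect} if in
addition $L_{B/C}$ is perfect.

Algebras, modules and spaces are regarded as objects of
$\infty$-categories. Tensor products, fibers, limits and mapping spaces
$\shom$ are derived. For $A$-modules we put $[L,M]=\pi_0\shom_A(L,M)$. The
truncation of $M$ which keeps $h_i$ for $a\leq i\leq b$ is $M_{[a,b]}$,
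and $M_{\leq b}$, $M_{\geq a}$ have the evident meaning. A module is {\em
bounded below} if $h_i=0$ for $i\ll0$.

For a cosimplicial set, $H^0$ is the equalizer of $d^0$ and $d^1$. For a
cosimplicial group $G\com$, the pointed set $H^1$ is the quotient of
$\{z\in G^1\mid d^1z=d^0z\,d^2z\}$ by the action
$g\cdot z=d^0g\,z\,(d^1g)^{-1}$ of $G^0$.

An $A$-module $N$ is {\em flat} if $h_0(N)$ is flat over $h_0(A)$ and
$h_\ast(N)=h_\ast(A)\otimes_{h_0(A)}h_0(N)$. Let $\tau$ be the Zariski,
\'etale, fppf or fpqc topology. A {\em $\tau$-cover} ({\em
$\tau$-hypercover}) of $A$ is a flat $A$-algebra (a cosimplicial flat
$A$-algebra) which gives a $\tau$-cover ($\tau$-hypercover) on
$\spec h_0$. As usual, finite covering families suffice, and such a
family is replaced by its product. A {\em $\tau$-sheaf} is a functor
which preserves finite products and satisfies descent for the \v Cech
nerves of $\tau$-covers.

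\section{Purity}\label{sec.pure}

Many statements in this section have two versions. The second is given in
parentheses.

\subsection{Pure sequences}

\begin{defn}
A cofiber sequence of $A$-modules $N'\to N\to N''$ is {\bf pure} if $N''$
is the colimit of a filtered diagram $(N''_j)$ such that each
$N''_j\to N''$ lifts to $N$. It is {\bf $\sigma$-pure} if this diagram
can be chosen to be a sequence. The lifts need not be compatible.
\end{defn}

Every module is a filtered colimit of perfect ones. So purity means that
$[P,N]\to[P,N'']$ is surjective for all perfect $P$. By duality, this
holds if and only if $h_\ast(M\otimes_AN')\to h_\ast(M\otimes_AN)$ is
injective for all perfect $M$, and hence for all $M$.

\begin{defn}
An $A$-module $L$ is {\bf pure projective} if it is a retract of a direct
sum of perfect modules. It is {\bf $\sigma$-projective} if
\begin{equation}\label{tel}
\big[L,\textstyle\bigoplus M_j\big]\longrightarrow
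\big[L,\varinjlim M_j\big]
\end{equation}
is surjective for every sequence $M_0\to M_1\to\ldots$ of $A$-modules.
\end{defn}

\begin{lem}\label{basic}
(i) Pure projective modules are $\sigma$-projective. The converse holds
for colimits of sequences of perfect modules.

(ii) Both properties are preserved by shifts and by base change.

(iii) If $L$ is pure projective ($\sigma$-projective), then
$[L,\argument]$ takes pure ($\sigma$-pure) sequences to short exact
sequences.

(iv) If $L$ is $\sigma$-projective and bounded below, then for every $M$
$$[L,M]=\varprojlim_r\,[L,M_{\leq r}]\qquad\text{and}\qquad
{\varprojlim_r}^1[L,M_{\leq r}]=0\,.$$
\end{lem}
\begin{pf}
(i) For any filtered diagram, (\ref{tel}) is surjective if $L$ is
perfect, and hence if $L$ is pure projective. If $L=\varinjlim L_j$ is a
$\sigma$-projective colimit of a sequence, a lift of the identity makes
$L$ a retract of $\bigoplus L_j$.

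(ii) Shifts are clear. Base change preserves sums and perfect modules,
and its right adjoint preserves colimits.

(iii) The morphism $\bigoplus N''_j\to N''$ lifts to $N$, so
$[L,N]\to[L,N'']$ is onto. The same fact for $L[1]$ shows that
$[L,N']\to[L,N]$ is injective.

(iv) Choose a semi-free model of $L$ whose basis is bounded below in
degree. Let $L^{(j)}$ be spanned by the basis elements of degree
$\leq j$. As in~(i), $L$ is a retract of $\bigoplus L^{(j)}$. For
$r\geq j$ we have $[L^{(j)},M]=[L^{(j)},M_{\leq r}]$. So both claims hold
for $L^{(j)}$. They pass to direct sums and retracts.
\end{pf}

\subsection{Pure covers}

The following form of the definition has a countable variant.
Proposition~\ref{covers} shows that it agrees with the one in the
introduction.

\begin{defn}
An augmented cosimplicial algebra $A\to A\com$ is a {\bf pure cover}
({\bf $\sigma$-pure cover}) if there are pure ($\sigma$-pure) sequences
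of $A$-modules
\begin{equation}\label{zp}
Z^p\longrightarrow A^p\longrightarrow Z^{p+1}\,,\qquad p\geq0\,,
\end{equation}
such that $Z^0\to A^0$ is the augmentation and $A^p\to Z^{p+1}\to
A^{p+1}$ is homotopic to the alternating sum of the cofaces.
\end{defn}

These notions are stable under base change.

\begin{prop}\label{covers}
(i) $A\to A\com$ is a pure cover if and only if (\ref{amitsur}) is exact
for all $M$.

(ii) The \v Cech nerve of $A\to A'$ is a pure cover if and only if
$h_\ast(M)\to h_\ast(M\otimes_AA')$ is injective for all $M$.

(iii) Every fpqc hypercover is a pure cover. Every fppf hypercover is a
$\sigma$-pure cover.
\end{prop}
\begin{pf}
(i) For a pure cover, (\ref{amitsur}) is spliced from short exact
sequences. For the converse, represent $A\to A\com$ by a strict diagram,
and put $A^{-1}=A$, $A^{-2}=0$. Let $Z^p$ be the total complex of
$A^{-1}\to\ldots\to A^{p-1}$, with $A^{p-1}$ unshifted. This gives
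cofiber sequences~(\ref{zp}). If those of index less than $p$ are pure,
then $h_\ast(M\otimes_AZ^p)$ is the cokernel of
$h_\ast(M\otimes_AA^{p-2})\to h_\ast(M\otimes_AA^{p-1})$. It injects into
$h_\ast(M\otimes_AA^p)$, so the sequence of index $p$ is pure.

(ii) The condition is necessary by~(i). Assume it holds. Write $T(M)$ for
the complex~(\ref{amitsur}) and $Z$ for the cone of $A\to A'$. Then
$$0\longrightarrow T(M)\longrightarrow T(M\otimes_AA')\longrightarrow
T(M\otimes_AZ)\longrightarrow0$$
is exact. The middle complex is contractible, by the usual extra
degeneracy. Hence $H^pT(M)=H^{p-1}T(M\otimes_AZ)$, and all these groups
vanish by induction on $p$.

(iii) By flatness, (\ref{amitsur}) is the complex of sections of the
quasi-coherent sheaf $h_\ast(M)$ on an affine hypercover of an affine
scheme. It is exact by ordinary flat descent. So the sequences constructed
in~(i) are pure. Hence
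$h_\ast(V\otimes_AZ^p)\subset h_\ast(V\otimes_AA^p)$ is concentrated in
degree zero for every ordinary $h_0(A)$-module $V$. Thus $Z^p$ is flat
\cite[7.2.2.15]{HA}.

In the fppf case, the $h_0(A)$-modules $h_0(A^p)$ are countably
presented, and so are the cokernels $h_0(Z^p)$. A countably presented
flat module is the colimit of a sequence of finite free modules. Lift
such a sequence for $h_0(Z^p)$ to a sequence of finite free $A$-modules
mapping to $Z^p$. The map from its colimit to $Z^p$ is a map of flat
modules which is bijective on $h_0$, hence an equivalence. So (\ref{zp})
is $\sigma$-pure.
\end{pf}

Call a functor between module categories {\bf admissible} if it preserves
finite direct sums and filtered colimits. It need not preserve cofiber
sequences. All truncation functors are admissible.

\begin{lem}[linear descent]\label{linear}
Let $A\to A\com$ be a pure ($\sigma$-pure) cover.

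(i) For every $n\geq0$, so is $A_{\leq n}\to A\com_{\leq n}$.

(ii) Let $u:G\to G'$ be a morphism of admissible functors from
$A$-modules to modules over an algebra $A'$. Let $L$ be a pure projective
($\sigma$-projective) $A'$-module, and put
$$H(N)=\im\big([L,GN]\longrightarrow[L,G'N]\big)\,.$$
Then $0\to H(A)\to H(A^0)\to H(A^1)\to\ldots$ is exact.
\end{lem}
\begin{pf}
A pure sequence is the filtered colimit of the split sequences
$N'\to N\times_{N''}N''_j\to N''_j$. An admissible functor $G$ therefore
takes it to a cofiber sequence. Moreover, $GN''=\varinjlim GN''_j$, and
each $GN''_j\to GN''$ lifts to $GN$. So $G$ preserves pure
($\sigma$-pure) sequences. For~(i), apply this to the functor
$N\mapsto(A_{\leq n}\otimes_AN)_{\leq n}$.

For~(ii), note that the cone $G''$ of $u$ is admissible. By
Lemma~\ref{basic}(iii), the functors $[L,G\argument]$, $[L,G'\argument]$
and $[L,G''\argument]$ take (\ref{zp}) to short exact sequences. Since
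$H$ is the kernel of a morphism from the second to the third,
$0\to H(Z^p)\to H(A^p)\to H(Z^{p+1})$ is exact. Since $H$ is a quotient
of the first, $H(A^p)\to H(Z^{p+1})$ is onto. Now splice.
\end{pf}

\section{Linearization}\label{sec.lin}

\subsection{Functors with a deformation theory}

We write $A\oplus M$ for the trivial square zero extension of $A$ by a
module $M=M_{\geq0}$.

\begin{defn}
A functor $F$ from $C$-algebras to spaces {\bf has a deformation theory}
if

(D1) $F(A)\simeq\varprojlim F(A_{\leq n})$ for all $A$,

(D2) $F$ preserves the fibered products $A_1\times_{A_0}A_2$ in which
both morphisms are bijective on $h_0$,

(D3) for every $x\in F(A)$ there is a bounded below $A$-module $L_x$ such
that the fiber of $F(A\oplus M)\to F(A)$ over $x$ is $\shom_A(L_x,M)$,
naturally in $M$, and the formation of $L_x$ commutes with base change.
\end{defn}

The functor $\shom_C(B,\argument)$ has a deformation theory, with
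$L_x=L_{B/C}\otimes_BA$. So does every derived Artin stack over $C$; see
\cite{TV} or \cite[Chapter~1]{GR}. In Sections~\ref{sec.lin}
and~\ref{sec.desc}, $F$ is a functor with a deformation theory.

Let $x\in F(A)$ and let $D\to\ol D$ be a morphism of $A$-algebras. Denote
by $F_x(D/\ol D)$ the fiber of $F(D)\to F(\ol D)$ over the image of $x$.
It is pointed by the image of $x$ in $F(D)$. The next result is a form of
the main theorem of~\cite{dgsI}.

\begin{prop}\label{lin}
Suppose that the fiber $I$ of $D\to\ol D$ has $h_i(I)=0$ for $i\leq0$.
There is an equivalence of pointed spaces
$$\Omega F_x(D/\ol D)\simeq\shom_A(L_x,I[-1])\,,$$
natural in $D\to\ol D$. Hence there are natural bijections
$$\lambda_\ell:\pi_\ell F_x(D/\ol D)\longrightarrow[L_x[\ell],I]\,,
\qquad\ell\geq1\,.$$
They preserve neutral elements, and are homomorphisms for $\ell\geq2$.
\end{prop}
\begin{pf}
Put $\tilde D=D\times_{\ol D}D$ and $D'=D\times_{\tilde D}D$, where both
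maps to $\tilde D$ are the diagonal. By (D2), $F$ preserves both fibered
products. So the fiber of $F(D')\to F(D)$ over $x$ is
$\Omega F_x(D/\ol D)$.

Represent $D\to\ol D$ by a surjection with kernel $I$. Let
$J\subset k[t,dt]$ be the ideal of forms which restrict to zero at $t=0$
and at $t=1$. Computing with the path object $\tilde D\otimes k[t,dt]$, we
find that $D'$ is the subalgebra $D+I\otimes J$ of $D\otimes k[t,dt]$. In
characteristic zero, $k\,dt\subset J$ is a quasi-isomorphism. So $D'$ is
quasi-isomorphic to its subalgebra $D+I\,dt$, which is the trivial square
zero extension $D\oplus I[-1]$. This is strictly functorial in the
surjection and compatible with the maps from and to $D$. Now apply~(D3).
\end{pf}

\subsection{The Postnikov tower}

We need the functorial $k$-invariants of an algebra; compare \cite{Bas}
and \cite[7.4.1]{HA}.

\begin{lem}\label{kinv}
Let $D$ be an algebra, $R=h_0(D)$ and $n\geq1$. Put
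$E_n(D)=R\oplus h_n(D)[n+1]$. There is a cartesian square of algebras
over $R$, natural in $D$,
$$\begin{CD}
D_{\leq n}@>>> R\\
@VVV @VVV\\
D_{\leq n-1}@>>> E_n(D)
\end{CD}$$
whose right vertical arrow is the zero section.
\end{lem}
\begin{pf}
Let $E=(D_{\leq n-1}\otimes_{D_{\leq n}}R)_{\leq n+1}$. This augmented
$R$-algebra fits into a natural square as displayed. The cone of the left
vertical arrow is $h_n(D)[n+1]$. It maps isomorphically to the cone of
$R\to E$, so the square is cartesian. The augmentation ideal of $E$ has
homology only in degree $n+1$. By the Hurewicz theorem for the cotangent
complex, the universal derivation gives a natural equivalence
$E\to R\oplus(L_{E/R}\otimes_ER)_{\leq n+1}=E_n(D)$.
\end{pf}

\begin{lem}\label{additive}
Let $x\in F(A)$, and let $D$ be an $A$-algebra with $h_0(D)=R$. Then
$\lambda_1$ is a homomorphism for the morphisms $E_n(D)\to R$ and
$D_{\leq n}\to D_{\leq n-1}$.
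\end{lem}
\begin{pf}
For $R$-modules $N=N_{\geq1}$, consider the group
$\Gamma(N)=\pi_1F_x\big((R\oplus N)/R\big)$. By naturality of
$\lambda_1$, we have $\Gamma(N\oplus N)=\Gamma(N)\times\Gamma(N)$, and
the sum $N\oplus N\to N$ induces the addition of $[L_x[1],N]$. So this
addition is a homomorphism for the group law of $\Gamma(N)$. The two laws
have the same unit, and hence agree by the Eckmann--Hilton argument. This
covers $E_n(D)\to R$.

There are cartesian morphisms of arrows
$$(D_{\leq n}\to D_{\leq n-1})\longrightarrow(R\to E_n(D))
\longleftarrow(R\oplus h_n(D)[n]\to R)\,.$$
They induce group isomorphisms on the source and on the target of
$\lambda_1$. The arrow on the right has just been treated.
\end{pf}

Now fix a $C$-algebra $A$ and a point $x_0\in F(h_0(A))$. For an
$A$-algebra $D$, let
$$\Phi(D)=\text{the fiber of $F(D)\to F(h_0(D))$ over the image of
$x_0$}\,.$$
Given $x\in\Phi(A)$, put $L=L_x$. Then $\Phi(D)=F_x(D/h_0(D))$, so
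\begin{equation}\label{pil}
\lambda_\ell:\pi_\ell\Phi(D)\cong[L[\ell],D_{\geq1}]\,,\qquad
\ell\geq1\,.
\end{equation}
For $1\leq n\leq r\leq\infty$, let $K_{n,r}(D)\subset\pi_1\Phi(D_{\leq
n})$ be the image of the kernel of
$\pi_1\Phi(D_{\leq r})\to\pi_1\Phi(D_{\leq n-1})$.

\begin{cor}\label{layers}
There is an isomorphism of groups, natural in $D$,
$$K_{n,r}(D)\cong
\im\big([L[1],D_{[n,r]}]\longrightarrow[L[1],D_{[1,n]}]\big)\,.$$
\end{cor}
\begin{pf}
By (\ref{pil}), the kernel in question corresponds to the kernel of
$[L[1],D_{[1,r]}]\to[L[1],D_{[1,n-1]}]$, which is the image of
$[L[1],D_{[n,r]}]$. So $\lambda_1$ gives a bijection as stated. The group
$K_{n,r}(D)$ lies in $K_{n,n}(D)$, which is the image of
$\pi_1F_x(D_{\leq n}/D_{\leq n-1})$. On this image $\lambda_1$ is a
homomorphism, by Lemma~\ref{additive}.
\end{pf}

\section{Descent theory}\label{sec.desc}

\subsection{Convergence}

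\begin{prop}\label{conv}
Suppose that $L_x$ is $\sigma$-projective for all $x\in\Phi(A)$. Then
$$\pi_\ell\Phi(A)\longrightarrow\varprojlim_n\pi_\ell\Phi(A_{\leq n})$$
is bijective for all $\ell\geq0$ and all base points.
\end{prop}
\begin{pf}
For $\ell\geq1$, combine (\ref{pil}) with Lemma~\ref{basic}(iv). For
$\ell=0$ the map is onto, because
$\Phi(A)=\varprojlim\Phi(A_{\leq n})$ by~(D1).

Suppose that $x,y\in\Phi(A)$ have the same image. Let $P_r$ be the set of
homotopy classes of paths from $x$ to $y$ in $\Phi(A_{\leq r})$. It is a
non-empty torsor under $\pi_1(\Phi(A_{\leq r}),x)$. The space of paths
from $x$ to $y$ in $\Phi(A)$ is the limit of a tower of spaces with sets
of components $P_r$. So it suffices to show that $\varprojlim P_r$ is not
empty.

We choose compatible elements $\gamma_n\in P_n$, each of which lifts to
$P_r$ for all $r\geq n$. The set $P_0$ is a point. Given $\gamma_{n-1}$,
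let $S_r\subset P_n$ be the set of lifts of $\gamma_{n-1}$ which lift
further to $P_r$. The $S_r$ decrease with $r$, and $S_r$ is an orbit of
the abelian group $K_r=K_{n,r}(A)$. By Corollary~\ref{layers}, the tower
$(K_r)_r$ is a quotient of the tower $[L_x[1],(A_{\geq n})_{\leq r}]$.
Hence ${\varprojlim}^1K_r=0$, by Lemma~\ref{basic}(iv).

Choose $s_r\in S_r$ and write $s_{r+1}=s_r+c_r$ with $c_r\in K_r$. There
are $b_r\in K_r$ with $c_r=b_r-b_{r+1}$. Then $s_r+b_r$ is independent of
$r$, and so lies in every $S_r$. We take it as $\gamma_n$.
\end{pf}

\subsection{The descent theorem}

\begin{them}[Descent]\label{descent}
Suppose that $L_x$ is pure projective ($\sigma$-projective) for all
points $x$ of $F$. Let $A\to A\com$ be a pure ($\sigma$-pure) cover, and
let $x_0\in F(h_0(A))$. Then $\Phi(A)\to\Phi(A\com)$ is exact.
\end{them}
\begin{pf}
We begin with $\ell=0$. Equalizers commute with limits. So, by
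Proposition~\ref{conv} for $A$, $A^0$ and $A^1$, it suffices to show that
\begin{equation}\label{stage}
\pi_0\Phi(A_{\leq n})\longrightarrow H^0\big(\pi_0\Phi(A\com_{\leq n})\big)
\end{equation}
is bijective for all $n$. For $n=0$ both sides are points. Let $n\geq1$
and assume the claim for $n-1$. By Lemma~\ref{linear}(i), we may replace
$A\to A\com$ by its $n$-truncation. Lemma~\ref{kinv} and (D2) give a
fiber sequence
\begin{equation}\label{fiber}
\Phi(D)\longrightarrow\Phi(D_{\leq n-1})\longrightarrow\Phi(E_n(D))\,,
\end{equation}
natural in the $n$-truncated $A$-algebra $D$. The fiber is taken over the
zero section.

Let $\xi$ be an element of the right hand side of (\ref{stage}). By
induction, its image in $\pi_0\Phi(A^0_{\leq n-1})$ comes from a unique
$y\in\pi_0\Phi(A_{\leq n-1})$. By (D3),
$$\pi_0\Phi(E_n(D))=[L_{x_0},h_n(D)[n+1]]\,,$$
where the morphisms are taken over $h_0(A)$. Apply
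Lemma~\ref{linear}(ii) to the identity of the functor
$N\mapsto h_n(N)[n+1]$, with values in $h_0(A)$-modules. It shows that
$\pi_0\Phi(E_n(A))\to\pi_0\Phi(E_n(A^0))$ is injective. The image of $y$
vanishes in the second group, hence in the first. So $y$ lifts to a point
$x\in\Phi(A)$, which we use as base point. Put $L=L_x$.

Let $H(D)$ be the fiber through $x$ of
$\pi_0\Phi(D)\to\pi_0\Phi(D_{\leq n-1})$. By (\ref{fiber}), it is the set
of cosets of the image of $\pi_1\Phi(D_{\leq n-1})$ in
$\pi_1\Phi(E_n(D))$. By (\ref{pil}) and Lemma~\ref{additive}, this is the
cokernel of
$$[L[1],D_{[1,n-1]}]\longrightarrow[L[1],E_n(D)_{\geq1}]\,.$$
The fiber of $D_{[1,n-1]}\to E_n(D)_{\geq1}$ is $D_{[1,n]}$. Therefore,
naturally in $D$,
\begin{align*}
H(D)&\cong\ker\big([L,D_{[1,n]}]\to[L,D_{[1,n-1]}]\big)\\
&=\im\big([L,D_{[n,n]}]\to[L,D_{[1,n]}]\big)\,.
\end{align*}
Now $\xi$ lies in $H(A^0)$, and its two images in $H(A^1)$ agree. By
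Lemma~\ref{linear}(ii), it comes from a unique element of $H(A)$. Every
preimage of $\xi$ under (\ref{stage}) maps to $y$, and so lies in $H(A)$.
Thus (\ref{stage}) is bijective.

For $\ell\geq1$ we return to the original cover, with a base point
$x\in\Phi(A)$. By (\ref{pil}) and Lemma~\ref{linear}(ii), condition~(a)
holds for $\ell\geq1$, and (b) and (c) hold for $\ell\geq2$.

It remains to show that $H^1(G\com)$ is trivial, where
$G^p=\pi_1\Phi(A^p)$. Let $N^p_n$ be the kernel of
$G^p\to\pi_1\Phi(A^p_{\leq n-1})$, so that $N^p_1=G^p$. In
$$G^p\longrightarrow\varprojlim_nG^p/N^p_n\longrightarrow
\varprojlim_n\pi_1\Phi(A^p_{\leq n-1})$$
the second map is injective, and the composition is bijective by
Proposition~\ref{conv}. So $G^p=\varprojlim G^p/N^p_n$. We have
$N\com_n/N\com_{n+1}=K_{n,\infty}(A\com)$. By Corollary~\ref{layers} and
Lemma~\ref{linear}(ii), this cosimplicial abelian group has $H^1=0$.

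Given a cocycle $z\in G^1$, we can therefore choose successively
$g_n\in N^0_n$ such that $(g_n\cdots g_1)\cdot z\in N^1_{n+1}$. The
products $g_n\cdots g_1$ converge to some $g\in G^0$, and $g\cdot z=1$.
\end{pf}

\begin{lem}\label{tot}
If $Y\to Y\com$ is exact, then $\Pi_nY\to\Tot\Pi_nY\com$ is an
equivalence for all $n\geq0$.
\end{lem}
\begin{pf}
For $n=0$ this is (a). For $n\geq1$ use induction, and compare the fibers
over a point of $\Pi_{n-1}Y\simeq\Tot\Pi_{n-1}Y\com$, which we may lift
to $Y$. The map of fibers is
$K(\pi_nY,n)\to\Tot K(\pi_nY\com,n)$. For $0\leq i\leq n$, the $i$-th
homotopy set of the target is $H^{n-i}(\pi_nY\com)$; see \cite[X.7]{BK}.
So this map is an equivalence.
\end{pf}

\begin{cor}\label{trunc}
Let $F$ and $A\to A\com$ be as in Theorem~\ref{descent}. Suppose that the
values of $F$ on ordinary rings are $m$-truncated, and that
$F(h_0(A))\simeq\Tot F(h_0(A\com))$. Then
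$$\Pi_nF(A)\simeq\Tot\Pi_nF(A\com)\qquad\text{for all $n\geq m$}\,.$$
If $m=0$, then $F(A)\to F(A\com)$ is exact.
\end{cor}
\begin{pf}
Since $F(h_0(D))$ is $n$-truncated, it receives a map from $\Pi_nF(D)$,
whose fiber over $x_0$ is $\Pi_n\Phi(D)$. Apply Theorem~\ref{descent} and
Lemma~\ref{tot} over each $x_0\in F(h_0(A))$. If $m=0$, then $F(D)$ is
the disjoint union of its fibers over the set $F(h_0(D))$. So exactness,
too, may be checked over each $x_0$.
\end{pf}

The class of covers cannot be enlarged.

\begin{prop}\label{covers.opt}
Suppose that $k[y]$, with $y$ of degree zero, descends along
$D\to D\otimes_AA\com$ for every $A$-algebra $D$. Then $A\to A\com$ is a
pure cover.
\end{prop}
\begin{pf}
We have $\pi_\ell\shom(k[y],D)=h_\ell(D)$. Taking $D=A\oplus M$, we see
that (\ref{amitsur}) is exact in degrees $\ell\geq2$ whenever
$M=M_{\geq0}$. By shifting, it is exact in all degrees if $M$ is bounded
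below. Every module is a filtered colimit of such modules.
\end{pf}

\subsection{The converse}

In this subsection we assume that the values of $F$ on ordinary rings are
$m$-truncated, and we fix $n\geq m\geq0$.

Note that $h_i(L_x)=0$ for $i<-m$ and every $x\in F(A)$. Indeed, let
$V=h_i(L_x)$ be the lowest non-zero homology module. Then
$\pi_{-i}\shom_A(L_x,V)\neq0$ if $i\leq0$. But this space is a fiber of
$F(h_0(A)\oplus V)\to F(h_0(A))$, and so is $m$-truncated.

We say that $\pi_nF$ is {\bf $\tau$-separated} if
$\pi_nF(D)\to\pi_nF(D')$ is injective for every $\tau$-cover $D\to D'$
and every base point. This holds if $\Pi_nF$ is a $\tau$-sheaf, because
$\pi_n\Tot Y\com\to\pi_nY^0$ is injective for every cosimplicial
$n$-truncated space $Y\com$.

\begin{lem}\label{sep}
Suppose that $\pi_nF$ is $\tau$-separated. Let $x\in F(A)$, let
$D\to D'$ be a $\tau$-cover of $A$-algebras, and let $M=M_{\geq-n}$ be a
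$D$-module. Then $[L_x,M]\to[L_x,M\otimes_DD']$ is injective.
\end{lem}
\begin{pf}
The map $F(D\oplus M[n])\to F(D)$ has a section, and $\pi_n$ of its fiber
over $x$ is $[L_x,M]$. So $[L_x,M]\to\pi_nF(D\oplus M[n])$ has trivial
kernel. Apply the hypothesis to the base change of $D\to D'$ to
$D\oplus M[n]$.
\end{pf}

\begin{prop}\label{zar}
If $\pi_nF$ is Zariski separated, then every $L_x$ is
$\sigma$-projective.
\end{prop}
\begin{pf}
Let $x\in F(A)$ and $f:L_x\to M_\infty=\varinjlim M_j$. Since $f$ factors
through $(M_\infty)_{\geq-m}$, we may assume that $M_j=(M_j)_{\geq-m}$.
Represent the sequence by a strict one. Make $M=\bigoplus M_j$ an
$A[t]$-module by letting $t$ act through the transition maps. There is a
cofiber sequence
$$M\stackrel{1-t}{\longrightarrow}M\longrightarrow M_\infty
\stackrel{\partial}{\longrightarrow}M[1]\,.$$

On $M[(1-t)^{-1}]$, multiplication by $1-t$ is invertible. On
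$M[t^{-1}]\cong M_\infty\otimes_kk[t,t^{-1}]$ it has an $A$-linear
retraction, because it is injective on the vector space $k[t,t^{-1}]$.
Since $(1-t)\partial=0$, it follows that $\partial$ becomes zero, as a
morphism of $A$-modules, in both localizations.

Apply Lemma~\ref{sep} to the Zariski cover
$A[t]\to A[t,t^{-1}]\times A[t,(1-t)^{-1}]$. It gives $\partial f=0$. So
$f$ lifts to $M$.
\end{pf}

\begin{prop}\label{fpqc}
If $\pi_nF$ is fpqc separated, then every $L_x$ is pure projective.
\end{prop}
\begin{pf}
Let $x\in F(A)$, with $A$ concentrated in degrees $\geq0$. Choose a
semi-free model $L$ of $L_x$ with a basis $E$ in degrees $\geq-m$. Put
$$P=k[t_e\mid e\in E]\,,\qquad P'=k[t_e,t_e^{-1}\mid e\in E]\,.$$
By induction on the degree of $e$, define monomials
$w_e=t_e\prod w_{e'}$, where $e'$ runs over the finitely many basis
elements occurring in $de$. The elements $w_ee$ generate a differential
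graded $A\otimes P$-submodule $M\subset L\otimes P$, and
$M\otimes_PP'=L\otimes P'$.

As an $A$-module, $M=\bigoplus_\mu L_\mu\,\mu$. Here $\mu$ runs over the
monomials of $P$, and $L_\mu$ is the subcomplex spanned by those $e$ for
which $w_e$ divides $\mu$. There are only finitely many such $e$. So $M$
is a direct sum of perfect $A$-modules.

Choose an exact sequence of $P$-modules $0\to K\to G\to P'\to0$ with $G$
free. It gives a cofiber sequence
$$M\otimes_PG\longrightarrow L\otimes P'\longrightarrow
(M\otimes_PK)[1]\,.$$
Let $\phi$ be the restriction of the second map to $L=L\otimes1$. This is
a direct summand of $L\otimes P'$ over $A$. If $\phi=0$, then $L$ is
therefore a retract of $M\otimes_PG$, which is a sum of copies of $M$,
and we are done.

Consider $Q=\Sym_PK\to Q'=\Sym_PG$. The module $P'$ is the filtered union
of the free modules $\mu^{-1}P$. Their preimages in $G$ are isomorphic to
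$K\oplus P$. So $Q'$ is a filtered colimit of polynomial rings over $Q$,
and $A\otimes Q\to A\otimes Q'$ is an fpqc cover. Since $K\to Q'$ factors
through $G$, the image of $\phi$ in $[L,(M\otimes_PQ')[1]]$ vanishes. By
Lemma~\ref{sep}, so does its image in $[L,(M\otimes_PQ)[1]]$. But $K$ is
a direct summand of the $P$-module $Q$. Hence $\phi=0$.
\end{pf}

\begin{them}\label{criterion}
Let $\tau$ be the Zariski, \'etale, fppf or fpqc topology. Let $F$ have a
deformation theory and preserve finite products. Suppose that its
restriction to ordinary rings is a $\tau$-sheaf of $m$-truncated spaces.
For any $n\geq m$, the following are equivalent:

(i) $\Pi_nF$ is a $\tau$-sheaf,

(ii) $\pi_nF$ is $\tau$-separated,

(iii) every $L_x$ is pure projective, if $\tau$ is the fpqc topology;
every $L_x$ is $\sigma$-projective, in the other three cases.
\end{them}
\begin{pf}
We have seen that (i) implies (ii). Propositions~\ref{zar}
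and~\ref{fpqc} show that (ii) implies (iii). Finally, (iii) implies (i) by
Proposition~\ref{covers}(iii) and Corollary~\ref{trunc}.
\end{pf}

The restriction $n\geq m$ is needed: on ordinary rings
$\pi_0B{\mathbb G}_m$ is the Picard group, which is not a sheaf.

\begin{cor}
Theorem~\ref{A} holds.
\end{cor}
\begin{pf}
Let $F=\shom_C(B,\argument)$, so that $m=0$. By Lemma~\ref{basic}(ii),
the conditions on all the $L_x$ are equivalent to the same conditions on
$L_{B/C}$. For a pure cover, $h_0(A)$ is the equalizer of
$h_0(A^0)\rightrightarrows h_0(A^1)$, so
$F(h_0(A))=\Tot F(h_0(A\com))$. Thus (iii) implies (ii) by
Corollary~\ref{trunc}. Next, (ii) implies (i) by Lemma~\ref{tot} and
Proposition~\ref{covers}(iii), and (i) implies (iii) by
Theorem~\ref{criterion}. The same results give the equivalence of
(i$'$), (ii$'$) and (iii$'$). In the quasi-finite case, $L_{B/C}$ is the
colimit of its perfect submodules $L^{(j)}$, and Lemma~\ref{basic}(i)
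applies.
\end{pf}

\begin{cor}\label{onecover}
Let $C\to B$ be a quasi-finite resolving morphism of quasi-finite
resolving algebras, such that $L_{B/C}$ is not pure projective. For every
$n\geq0$ there are a quasi-finite resolving algebra $A$, a morphism
$B\to A$ and an element $t\in h_0(A)$, such that a non-trivial element of
$\pi_n\shom_C(B,A)$ becomes trivial both over $A[t^{-1}]$ and over
$A[(1-t)^{-1}]$.
\end{cor}
\begin{pf}
In the proof of Proposition~\ref{zar}, let $x$ be the identity of $B$,
let $M_j=L^{(j)}$, and let $f$ be the identity of $L=L_{B/C}$. Then
$\partial f\neq0$. As in Lemma~\ref{sep}, it defines the required element
over the algebra $B[t]\oplus M[n+1]$. In each degree, this algebra is a
finite module over the polynomial ring $B_0[t]$. So it has a quasi-finite
resolution, by \cite[Section~1.2]{dgsI}.
\end{pf}

\section{Algebras with bounded cohomology}\label{sec.bdd}

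\subsection{Connected algebras}

Let $K$ be a field containing $k$. A $K$-algebra $S$ is {\bf connected}
if $h_0(S)=K$. We put $Q(S)=h_\ast(L_{S/K}\otimes_SK)$ and use two
standard facts. First, $S$ has a minimal model $K[X]$, with generators of
positive degree and decomposable differential, and $X\cong Q(S)$. Second,
$$K\otimes_SK\simeq\Sym_K\big((L_{S/K}\otimes_SK)[1]\big)\,,$$
naturally in $S$. This goes back to Quillen~\cite{Qui}, and also follows
from Proposition~\ref{lin}.

The first lemma is a version of the mapping theorem of~\cite{FH}; see
\cite{AH} for local rings.

\begin{lem}\label{mapping}
Let $S\to T$ be a morphism of connected algebras such that
$Q(S)\to Q(T)$ is onto. If $h_i(S)=0$ for $i>s$, then every product of
$s+1$ elements of $h_{>0}(T)$ vanishes.
\end{lem}
\begin{pf}
Put $U=T\otimes_SK$ and $V=K\otimes_TU=K\otimes_SK$. The map
$V\to V\otimes_UK=K\otimes_TK$ is onto on homology, by the formula above.
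Choose a homogeneous basis of $h_\ast(V\otimes_UK)$ containing $1$, and
lift it to $V$. We get a morphism from a free $U$-module to $V$, which
becomes an equivalence after tensoring with $K$. As $U$ is connected and
the modules are bounded below, it is an equivalence. In particular,
$h_\ast(U)\to h_\ast(V)$ is injective. Since $T\to V$ factors through
$K$, we conclude that $h_{>0}(T)$ maps to zero in $h_\ast(U)$.

The Postnikov filtration of the $S$-module $S$ has $s+1$ layers, each a
sum of shifts of $K$. Tensoring with $T$ gives a filtration of the
$T$-module $T$ with $s+1$ layers, each a sum of shifts of $U$. The ideal
$h_{>0}(T)$ annihilates the homology of each layer. So its $(s+1)$-st
power annihilates $h_\ast(T)$.
\end{pf}

In the next two lemmas, $S=K[X]$ is a minimal connected algebra, every
$X_i$ is finite-dimensional, and $h_i(S)=0$ for $i>s$, where $s\geq1$.

\begin{lem}\label{gottlieb}
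If $L=L_{S/K}$ is pure projective, then $X$ is finite-dimensional.
\end{lem}
\begin{pf}
Let $0\neq v\in X_n=h_n(L\otimes_SK)$. We claim that, for some $q\geq n$,
there is a closed derivation $\theta$ of $S$ of degree $-q$ such that
$\theta:X_q\to S_0=K$ is non-zero.

Write $L$ as a retract of a sum of perfect modules. The image of $v$
involves only finitely many summands. So there are a perfect module $P$
and morphisms $a:L\to P$, $b:P\to L$ with $ba(v)=v$. The endomorphism
$u=ab$ fixes $a(v)\neq0$. The algebra $[P,P]$ is finite-dimensional. By
Fitting's lemma, there is a polynomial $g$ such that $e=u\,g(u)$ is
idempotent and $(1-e)u$ is nilpotent. Then $e$ fixes $a(v)$, so its image
$P'$ is a perfect module with $h_n(P'\otimes_SK)\neq0$. Since $e$ factors
through $L$, the module $P'$ is a retract of $L$.

A minimal semi-free model of $P'$ has a finite basis, whose top degree
$q$ is at least $n$. Taking the coefficient of a basis element of degree
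$q$ is a chain map $P'\to S[q]$. The composition $L\to P'\to S[q]$ is
non-zero on $h_q(\argument\otimes_SK)$. This is the derivation we want.

Suppose that $X$ is infinite-dimensional. Then there are such derivations
$\theta_0,\ldots,\theta_s$, with $q_0<\ldots<q_s$. Let
$T=K[t_0,\ldots,t_s]$ be the free graded commutative algebra with
$\deg t_i=q_i$ and zero differential. The $T$-linear derivation
$\Theta=\sum t_i\theta_i$ of $T\otimes S$ is closed and of degree zero.
It is locally nilpotent, as it lowers the degree in $S$. So we have a
morphism of algebras
$$S\longrightarrow T\otimes S
\stackrel{\exp\Theta}{\longrightarrow}T\otimes S\longrightarrow T\,.$$
Modulo decomposables, it maps $x\in X_{q_i}$ to $\theta_i(x)t_i$. Thus
$Q(S)\to Q(T)$ is onto. But $t_0\cdots t_s\neq0$, which contradicts
Lemma~\ref{mapping}.
\end{pf}

To apply this in families, we need to recognize finiteness of $X$ from a
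bounded range of degrees. Other results on gaps in minimal models of
bounded algebras can be found in~\cite{BL}.

\begin{lem}\label{gap}
Let $n,w\geq1$, with $w\geq\sum_{i\leq n}i\dim X_i$. If $X_i=0$ for
$n<i\leq(s+1)w+1$, then $X_i=0$ for all $i>n$.
\end{lem}
\begin{pf}
Let $x_1,\ldots,x_N$ be a basis of $X_{\leq n}$, ordered by degree, and
let $S'\subset S$ be the subalgebra it generates. Put
$S_j=S/(x_1,\ldots,x_{j-1})$ and $S'_j=S'/(x_1,\ldots,x_{j-1})$. These
two algebras agree in degrees $\leq(s+1)w+1$. The element $x_j$ is a
cycle in $S_j$. By Lemma~\ref{mapping}, $x_j^{s+1}$ is a boundary in
$S_j$, and hence in $S'_j$.

Suppose that $h_\ast(S'_{j+1})$ vanishes above degree $c$. We claim that
$h_\ast(S'_j)$ vanishes above degree $c+s\deg x_j$. If $x_j$ is odd, then
$S'_j$ is an extension of $S'_{j+1}$ by $x_jS'_{j+1}$, and the claim is
clear. If $x_j$ is even, it is not a zero divisor, so
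$h_\ast(S'_j)/x_jh_\ast(S'_j)$ embeds in $h_\ast(S'_{j+1})$. The claim
follows, because $x_j^{s+1}$ annihilates $h_\ast(S'_j)$.

Starting from $S'_{N+1}=K$, we find that $h_\ast(S')$ vanishes above
degree $sw$. So does $h_\ast(S)$. In degrees $\leq(s+1)w$ the two agree.
Thus $S'\to S$ is a quasi-isomorphism, and $X_{\leq n}=Q(S')=Q(S)=X$.
\end{pf}

\subsection{The necessity of perfectness}

\begin{them}\label{perfect}
Let $C\to B$ be a quasi-finite resolving morphism of finite
Tor-amplitude. If $L_{B/C}$ is pure projective, then it is perfect.
\end{them}
\begin{pf}
Let $y_1,\ldots,y_r$ be the generators of degree zero, and put
$C'=C[y_1,\ldots,y_r]$. The module $L=L_{B/C'}$ is the cone of a morphism
$B^r\to L_{B/C}$, so it suffices to show that $L$ is perfect. Note that
$L$ is pure projective. Indeed, if $L_{B/C}\oplus L'=\bigoplus P_j$ with
$P_j$ perfect, then $L\oplus L'$ is the cone of a morphism
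$B^r\to\bigoplus P_j$, and this morphism factors through a finite sum.

Let $\mathfrak p$ be a prime of $h_0(B)$, with residue field $K$. The
algebra $S(\mathfrak p)=B\otimes_{C'}K$ is connected and quasi-finite.
Its cotangent complex $L\otimes_BS(\mathfrak p)$ is pure projective, and
$Q(S(\mathfrak p))=h_\ast(L\otimes_BK)$. If $B$ has Tor-amplitude
$\leq a$ over $C$, then the homology of
$S(\mathfrak p)=(B\otimes_CK)\otimes_{K[y]}K$ vanishes above degree
$s=a+r+1$. This bound is independent of $\mathfrak p$.

Put $\beta_i(\mathfrak p)=\dim h_i(L\otimes_BK)$. By
Lemma~\ref{gottlieb}, there is an $n\geq1$ with
$\beta_i(\mathfrak p)=0$ for $i>n$. Let
$w=1+\sum i\beta_i(\mathfrak p)$. Each $\beta_i$ is upper
semi-continuous, because $L\otimes_Bh_0(B)$ is a complex of finite free
modules. So for all $\mathfrak q$ in a neighbourhood of $\mathfrak p$, we
have $\beta_i(\mathfrak q)\leq\beta_i(\mathfrak p)$ for all
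$i\leq n+(s+1)w+1$. By Lemma~\ref{gap}, $\beta_i(\mathfrak q)=0$ for all
$i>n$.

By quasi-compactness, $\beta_i$ vanishes identically for large $i$. A
pseudo-coherent complex whose fibers are uniformly bounded is perfect
\cite[Tag~068V]{Stacks}. So $L\otimes_Bh_0(B)$ is perfect. Thus $L$ is
almost perfect and of finite Tor-amplitude, hence perfect
\cite[7.2.4.23]{HA}.
\end{pf}

Together with Theorem~\ref{A}, this proves the first part of
Theorem~\ref{B}. The second part is contained in the following corollary.

\begin{cor}
Let $X$ be an ordinary algebraic space (Artin stack), locally of finite
type over $k$, regarded as a derived stack. Let $n\geq0$ ($n\geq1$), and
let $\tau$ be the Zariski, \'etale or fppf topology. Then $\Pi_nX$ is a
$\tau$-sheaf if and only if $X$ is a local complete intersection.
\end{cor}
\begin{pf}
If $X$ is a local complete intersection, every $L_x$ is perfect, and
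Theorem~\ref{criterion} applies.

Conversely, let $x:\spec R\to X$ be smooth. The modules $L_x$ and
$L_{R/k}$ differ by a perfect cone. Hence $L_x$ is pseudo-coherent, and so
is the colimit of a sequence of perfect modules. By
Theorem~\ref{criterion} and Lemma~\ref{basic}(i), it is pure projective.
As in the proof of Theorem~\ref{perfect}, so is $L_{R/k}$. By that
theorem, applied to a quasi-finite resolution of $R$, the complex
$L_{R/k}$ is perfect. By the theorem of Avramov and Halperin~\cite{AH},
an algebra of finite type over a field of characteristic zero with
perfect cotangent complex is a local complete intersection.
\end{pf}

For example, a quasi-finite resolution of $k[x,y]/(x,y)^2$ represents a
presheaf on Behrend's 2-site of quasi-finite resolving algebras which is
not a sheaf (use Corollary~\ref{onecover} with $n=1$). So the \'etale
topology on that 2-site is not subcanonical.

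\section{Examples}\label{sec.ex}

\subsection{Characteristic zero}

\begin{numex}
The cotangent complex of any tensor product of perfect resolving algebras
is a sum of perfect modules. Thus $k[x_1,x_2,\ldots]$, with $\deg x_i=i$
and zero differential, is quasi-finite and satisfies all conditions of
Theorem~\ref{A}, but is not perfect. So the boundedness hypothesis in
Theorem~\ref{B} is needed.
\end{numex}

\begin{numex}\label{differ}
Here is an algebra which satisfies fppf descent but not fpqc descent. Let
$R$ be the ring of all $k$-valued functions on the first uncountable
ordinal $\omega_1$. Let $a_\alpha\in R$ be the characteristic function of
$[0,\alpha]$, and let $L$ be the cone of the map $R^{(\omega_1)}\to R$
given by the $a_\alpha$. Put $B=\Sym_RL$. Then $L_{B/R}=L\otimes_RB$ and
$L_{B/R}\otimes_BR=L$. So it suffices to show that $L$ is
$\sigma$-projective but not pure projective.

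Let $f:L\to\varinjlim M_j$ be a morphism to the colimit of a sequence.
Its restriction to $R$ is represented by some $v\in h_0(M_j)$. Each
$a_\alpha v$ vanishes at a later stage. One stage $j'$ works for
uncountably many $\alpha$, and hence for all, because
$a_\beta=a_\beta a_\alpha$ for $\beta\leq\alpha$. So $v$ extends to
$g:L\to M_{j'}$. The difference between $f$ and the image of $g$ factors
through the free module $R^{(\omega_1)}[1]$, and so lifts to
$\bigoplus M_j$. Hence $f$ lifts.

On the other hand, $L$ is the filtered colimit of the cones $L_\alpha$ of
$R^{([0,\alpha])}\to R$. If $L$ were pure projective, it would be a
retract of $\bigoplus L_\alpha$. Then $h_0(L)\neq0$ would embed in
$\bigoplus R/(a_\alpha)$. This is impossible, since no non-zero element
of $R/(a_\alpha)$ is annihilated by all the $a_\beta$.
\end{numex}

\subsection{Positive characteristic}

In characteristic $p$ the appropriate algebras are simplicial commutative
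rings. For these the descent theorem is false, even for finite cell
algebras and the Zariski topology. A related failure, for flat descent of
formality, appears in~\cite{E2}.

\begin{prop}
For every prime $p$ there is a simplicial commutative $\ff_p$-algebra $B$
with three cells such that, for every $n\geq0$, the functor
$\pi_n\shom(B,\argument)$ is not Zariski separated. In particular, no
$\Pi_n\shom(B,\argument)$ is a Zariski sheaf.
\end{prop}
\begin{pf}
The free algebra $\ff_p\{y\}$ on a generator of degree $r\geq1$
corepresents $A\mapsto\Omega^rA$, and is graded by polynomial weight. By
the Dold--Thom theorem, its homotopy is $H_\ast(K(\zz,r);\ff_p)$,
compatibly with suspension. For $r=2$, the divided power $\gamma_p(y)$ has
weight $p$ and generates $H_{2p}$. It defines a natural pointed map
$\gamma:\Omega^2A\to\Omega^{2p}A$. On $\pi_{n+1}$ we obtain an additive
operation
$$\delta:\pi_{n+3}A\longrightarrow\pi_{n+2p+1}A\,.$$
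For a free generator $e$ of degree $n+3$, the class $\delta(e)$ has
weight $p$ and is the iterated homology suspension of $\gamma_p(y)$. It
is non-zero, because the cohomology class $P^1\iota_{n+3}$
($Sq^2\iota_{n+3}$ if $p=2$) suspends to $\iota_2^p$.

Let $B$ be obtained from $\ff_p\{y,v\}$, with $\deg y=2$ and
$\deg v=2p-2$, by attaching a cell along $\gamma_p(y)-vy$. Then
$\shom(B,A)$ is the fiber of
$$g:\Omega^2A\times\Omega^{2p-2}A\longrightarrow\Omega^{2p}A\,,\qquad
g(y,v)=\gamma(y)-vy\,.$$

Now take $\ff_p\{e,u\}$, where $e$ has degree $n+3$ and weight $1$, and
$u$ has degree $2p-2$ and weight $p-1$. Let $A_0$ be obtained by
attaching a cell of weight $p$ along $\delta(e)-ue$. The classes
$\delta(e)$ and $ue$ are linearly independent in the free algebra, so
$ue\neq0$ in $\pi_\ast A_0$.

Let $R$ be an ordinary $\ff_p$-algebra, and put $A=R\otimes A_0$. At the
base point $y=0$, $v=u$, the map $\pi_{n+1}(g)$ is
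$(\xi,\eta)\mapsto\delta(\xi)-u\xi$. Its cokernel embeds in
$\pi_n\shom(B,A)$. The operation $\delta$ multiplies weights by $p$, and
$u$ raises them by $p-1$. So the component of weight $p$ of
$\delta(\xi)-u\xi$ depends only on the component $ae$ of weight $1$ of
$\xi$, where $a\in R$. It equals $(a^p-a)ue$. Hence $r\mapsto r\,ue$
induces an injection, natural in $R$,
$$H^1_{\text{\rm\'et}}(\spec R,\zz/p)=R/\{a^p-a\mid a\in R\}
\longrightarrow\pi_n\shom(B,R\otimes A_0)\,.$$

Take $R=\ff_p[s,t]/\big(s(s-t^2+t)\big)$, the ring of two affine lines
meeting in two points. The open sets $t\neq0$ and $t\neq1$ are connected,
and their intersection has two components. So there is a non-trivial
$\zz/p$-torsor on $\spec R$ which is trivial on both. Its class is a
non-trivial, Zariski locally trivial element of $\pi_n\shom(B,A)$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{AH} L.~Avramov and S.~Halperin.
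On the non-vanishing of cotangent homology.
{\em Comment. Math. Helv.} 62 (1987), 169--184.

\bibitem{Bas} M.~Basterra.
Andr\'e--Quillen cohomology of commutative $S$-algebras.
{\em J. Pure Appl. Algebra} 144 (1999), 111--143.

\bibitem{dgsI} K.~Behrend.
Differential graded schemes I: Perfect resolving algebras.
arXiv:math/0212225.

\bibitem{dgsII} K.~Behrend.
Differential graded schemes II: The 2-category of differential graded
schemes. arXiv:math/0212226.

\bibitem{BMP} B.~Bhatt, L.~Ma, Z.~Patakfalvi, K.~Schwede, K.~Tucker,
J.~Waldron and J.~Witaszek.
Perfectoid pure singularities. arXiv:2409.17965.

\bibitem{BK} A.~K.~Bousfield and D.~M.~Kan.
{\em Homotopy limits, completions and localizations}.
Lecture Notes in Math. 304, Springer, 1972.

\bibitem{BHM} S.~Breaz, M.~Hrbek and G.~C.~Modoi.
Silting, cosilting, and extensions of commutative rings.
arXiv:2204.01374.

\bibitem{BI} B.~Briggs and S.~B.~Iyengar.
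Rigidity properties of the cotangent complex. arXiv:2010.13314.

\bibitem{BL} M.~K.~Brown and J.~Lyle.
Derived complete intersections and polynomial growth of Betti numbers
over dg-algebras. arXiv:2605.11105.

\bibitem{Chr} J.~D.~Christensen.
Ideals in triangulated categories: phantoms, ghosts and skeleta.
{\em Adv. Math.} 136 (1998), 284--339.

\bibitem{E1} C.~Emprin.
Obstruction sequences to homotopy equivalences. arXiv:2509.17895.

\bibitem{E2} C.~Emprin.
Formality transmission. arXiv:2610.39767.

\bibitem{FH} Y.~F\'elix and S.~Halperin.
Rational LS category and its applications.
{\em Trans. Amer. Math. Soc.} 273 (1982), 1--38.

\bibitem{GR} D.~Gaitsgory and N.~Rozenblyum.
{\em A study in derived algebraic geometry, Volume II}.
Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem{HA} J.~Lurie. {\em Higher algebra}. 2017.

\bibitem{SAG} J.~Lurie. {\em Spectral algebraic geometry}. 2018.

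\bibitem{Mat} A.~Mathew.
The Galois group of a stable homotopy theory.
{\em Adv. Math.} 291 (2016), 403--541.

\bibitem{Qui} D.~Quillen.
On the (co-)homology of commutative rings.
In {\em Applications of categorical algebra}, Proc. Sympos. Pure Math.
17, Amer. Math. Soc., 1970, 65--87.

\bibitem{Stacks} The Stacks Project Authors. {\em The Stacks Project}.

\bibitem{TV} B.~To\"en and G.~Vezzosi.
Homotopical algebraic geometry II: geometric stacks and applications.
{\em Mem. Amer. Math. Soc.} 193 (2008), no.~902.

\end{thebibliography}

\end{document}
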